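# Simple critical modes and subcritical hexagons in a convection problem with temperature-dependent viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convection in an infinite layer heated from below is studied for a temperature-dependent viscosity of arbitrary contrast. For every monotone log-convex law, including the exponential and Arrhenius laws of mantle convection, and for every concave law, the first neutral Rayleigh number is proved to be simple at every wave number, with a positive temperature mode. If such a law is monotone and not constant, hexagons bifurcate transcritically at the critical Rayleigh number, and steady convection of finite amplitude exists below the linear threshold. For an arbitrary positive law, convex or not, simplicity holds outside a discrete set of wave numbers, and branches of steady rolls and hexagons are obtained. The results are valid for rigid or free plates and all Prandtl numbers.

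## 1 Introduction

The onset of motion in a layer heated from below has been a model problem of hydrodynamic stability since the experiments of Bénard [1]. For constant viscosity the theory is well established. The eigenvalues are real [15], steady solutions bifurcate from a simple eigenvalue [17, 22], and there is no convection below the linear threshold [9]. In planetary mantles, however, viscosity varies with temperature by many orders of magnitude. Palm [14] and Busse [2] found by formal expansions that a *weak* variation produces subcritical hexagons. Rigorous constructions for generalized Bénard problems appear in [6, 7]. For large contrasts, the evidence for subcritical convection comes from experiments and computations [19, 20, 21]. Numerical bifurcation diagrams can be found in [4].

The closest theoretical work is that of Pla, Herrero and Lafitte [16]. For convex laws they show that the eigenvalues are real and that a neutral Rayleigh number exists, and they characterize it as a root of a $3\times3$ determinant. Their preprint also states that the neutral mode is unique, but the argument, based on the Fredholm alternative, does not bound its multiplicity. Solutions of the nonlinear equations are not constructed there. Lafitte [12] later counted the unstable modes of the linearized problem. To our knowledge, simplicity of the critical mode and subcriticality of the onset have not been proved for arbitrary contrast, even for the exponential law. The classical proof of simplicity [22] factors the Stokes operator into real first order operators, and this is in general impossible for that law.

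This paper proves both properties. For monotone log-convex laws and for concave laws, the first neutral mode is simple and its temperature is positive (Theorem 7). The main step is to show that, although the Stokes flow may form counter-rotating cells, their weighted strengths decrease in the direction of increasing viscosity. Positivity then fixes the sign of the slope of the hexagonal branch, and a degree argument gives convection of finite amplitude below threshold (Theorem 10). We also remove the convexity assumption of [16] altogether: for every positive law, steady solutions of the nonlinear equations bifurcate at wave numbers arbitrarily close to the critical one (Theorems 8 and 9).

Section 2 contains the equations and the classes of viscosity laws. Section 3 treats the linear problem and Section 4 the nonlinear one. Conclusions are collected in Section 5.

## 2 Formulation of the problem

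The fluid fills the layer $0<z<1$. In dimensionless variables the equations of [16] are

$$\nabla\cdot\vec u=0,\qquad \partial_tT+\vec u\cdot\nabla T=\Delta T,$$

$$\frac1{Pr}\left(\partial_t\vec u+\vec u\cdot\nabla\vec u\right)=-\nabla p+\operatorname{div}\big(2\eta(T)S(\vec u)\big)+RT\vec e_3 .\tag{1}$$

Here $S(\vec u)=\frac12(\nabla\vec u+\nabla\vec u^{\,t})$, $R$ is the Rayleigh number and $0<Pr\le\infty$ is the Prandtl number. We impose $T=1$ on $z=0$ and $T=0$ on $z=1$. Each plate is either rigid ($\vec u=0$) or free ($u_z=\partial_zu_x=\partial_zu_y=0$). The set-up of [16] has a rigid bottom and a free top.

The viscosity law $\eta\in C^2([0,1])$ is always positive. We extend it to a $C^2$ function on $\mathbb R$ lying between two positive constants. The extension is irrelevant, because steady solutions satisfy $0\le T\le1$. We call $\eta$ **admissible** if, on $[0,1]$, one of the following holds:

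- **(A)** $\eta$ is monotone and $\log\eta$ is convex;
- **(B)** $\eta$ is concave.

Examples are the exponential laws $e^{-cT}$ with $c\in\mathbb R$, the Arrhenius and Vogel–Fulcher laws $\exp(E/(T+T_*))$ with $E,T_*>0$, and the power laws $(T+T_*)^r$ with $r\le1$.

The conductive solution is $\vec u=0$, $T_b=1-z$. Its viscosity profile is $\nu(z)=\eta(1-z)$, and we write $T=T_b+\theta$.

## 3 Linear stability of the conductive solution

### 3.1 Decomposition into normal modes

Consider a mode with growth rate $\sigma$ and horizontal wave number $k>0$. Let $W$, $\Theta$ and $Z$ be the profiles of vertical velocity, temperature and vertical vorticity. With $D=d/dz$, the linearized equations are [16, Lemma 1]

$$\frac{\sigma}{Pr}\mathcal M_kW+\mathcal L_kW=Rk^2\Theta,\qquad \sigma\Theta+\mathcal M_k\Theta=W,\qquad \frac{\sigma}{Pr}Z=(\nu Z')'-k^2\nu Z,\tag{2}$$

where $\mathcal M_k=k^2-D^2$ and

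$$\mathcal L_k=(D^2+k^2)\nu(D^2+k^2)-4k^2D\nu D=\mathcal M_k\nu\mathcal M_k+2k^2\nu''.$$

On both plates $W=\Theta=0$. In addition, $W'=Z=0$ on a rigid plate and $W''=Z'=0$ on a free one.

Let $\mathcal H$ be the space of $W\in H^2\cap H^1_0(0,1)$ with $W'=0$ on the rigid plates. Write $(\cdot,\cdot)$ for the $L^2$ product and $\mathcal M_k^{-1}$ for the Dirichlet inverse. Define

$$\mathcal E_k(W)=\int_0^1\nu\left(|W''+k^2W|^2+4k^2|W'|^2\right)dz,\qquad \mathcal B_k(W)=(W,\mathcal M_k^{-1}W).$$

The form $\mathcal E_k$ is that of $\mathcal L_k$, and it is positive whatever the sign of $\nu''$. The neutral problem ($\sigma=0$) reads $\mathcal L_kW=Rk^2\mathcal M_k^{-1}W$.

**Lemma 1.** *The first eigenvalue of the neutral problem is*

$$R_0(k)=\min_{W\in\mathcal H\setminus\{0\}}\frac{\mathcal E_k(W)}{k^2\mathcal B_k(W)}.$$

*It is continuous in $k$, and $R_0(k)\ge(\min\nu)(\pi^2+k^2)^3/k^2$.*

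**Proof.** Integration by parts gives $\mathcal E_k(W)\ge(\min\nu)\|\mathcal M_kW\|^2$, so $\mathcal E_k$ is coercive on $\mathcal H$. The form $\mathcal B_k$ is compact, and both forms depend continuously on $k$. The bound follows from $\mathcal M_k\ge\pi^2+k^2$. ∎

Hence $R_0$ attains its minimum $R_c$ on a compact set. We denote by $k_c$ the **largest** minimizer.

### 3.2 Real eigenvalues and exchange of stability

The following statement uses the classical argument of [15, 16], in a form that needs no convexity.

**Theorem 2.** *For every positive law and all $R,k>0$, the eigenvalues of (2) are real. The largest one has the sign of $R-R_0(k)$.*

**Proof.** The equation for $Z$ has only negative eigenvalues. Multiplying the other two equations by $\overline W$ and $Rk^2\overline\Theta$ gives

$$-\sigma\left[Pr^{-1}(\mathcal M_kW,W)+Rk^2\|\Theta\|^2\right]=\mathcal E_k(W)+Rk^2\left[(\mathcal M_k\Theta,\Theta)-2\operatorname{Re}(W,\Theta)\right].$$

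Both sides involve Hermitian forms. So $\sigma$ is real, and its largest value is the maximum of the corresponding Rayleigh quotient. The minimum of the right side over $\Theta$ is $\mathcal E_k(W)-Rk^2\mathcal B_k(W)$, and Lemma 1 gives the sign. ∎

### 3.3 Simplicity of the first eigenvalue

Fix $k$ and take $kz$ as the new vertical variable, still called $z$. The interval becomes $(0,h)$ with $h=k$, and the neutral problem becomes

$$\mathcal LW=\varrho\,\mathcal M^{-1}W,\qquad \mathcal M=1-D^2,\qquad \mathcal L=\mathcal M\nu\mathcal M+2\nu'',\qquad \varrho=R/k^4.\tag{3}$$

For $\nu=e^{cz}$ with $c\ne0$, the characteristic equation of $\mathcal L$ is $(r^2+cr-1)^2+c^2=0$. It has no real root, so solutions of $\mathcal LW=0$ oscillate. Several lemmas are needed to control this oscillation. They use the Riccati method for quadratic forms [18], and Lemma 5 is in the spirit of Makai's comparison of successive arches for second order equations [13].

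In Lemmas 3–5 we assume (A). Since all four combinations of plates are allowed, we may reflect $z\mapsto h-z$ and suppose that

$$\gamma:=\nu'/\nu\ge0,\qquad \gamma'\ge0,\qquad\text{and hence}\qquad \nu''\ge\gamma^2\nu.\tag{4}$$

**In this subsection a dot denotes $-d/dz$.** Let $\mathcal N$ be the two-dimensional space of solutions of $\mathcal LW=0$ that satisfy the two boundary conditions at $z=h$. For $0\le\xi<h$ set

$$b_\xi(W)=\int_\xi^h\left[\nu(\mathcal MW)^2+2\nu''W^2\right]dz\ \ge 0 .$$

**Lemma 3.** *For $0\le\xi<h$, the map $W\mapsto(W(\xi),W'(\xi))$ is an isomorphism of $\mathcal N$ onto $\mathbb R^2$. There are $C^1$ functions $a>0$, $m$ and $s\ge0$ on $[0,h)$ such that every $W\in\mathcal N$ satisfies, with $U=W'+mW$ and $P=\nu\mathcal MW$,*

$$b_\xi(W)=\nu(aU^2+sW^2)\big|_{z=\xi},\qquad P=\nu aU,\qquad \dot P=\nu(amU+sW).\tag{5}$$

*They solve*

$$\dot a=a(\gamma+2m-a),\qquad \dot m=1-m^2+\frac sa,\qquad \dot s=(\gamma-2m)s+\frac{2\nu''}{\nu}.\tag{6}$$

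*Moreover, $(h-z)a$ and $(h-z)m$ have positive limits as $z\to h$.*

**Proof.** Let $W\in\mathcal N$, and let $\psi$ satisfy the boundary conditions at $h$. Integration by parts gives

$$b_\xi(W,\psi)=(P\psi'-P'\psi)(\xi).\tag{7}$$

If $W(\xi)=0$ and $b_\xi(W)=0$, then $\mathcal MW=0$ on $(\xi,h)$ with zero end values, so $W\equiv0$. Together with (7), this proves the isomorphism.

Thus $b_\xi$ is a nonnegative quadratic form in $(W(\xi),W'(\xi))$, and the coefficient of $W'(\xi)^2$ is positive. Completing the square defines $a,m,s$. Comparing the polarized form with (7) gives the rest of (5). In particular,

$$W''+aW'+(am-1)W=0,\tag{8}$$

and therefore

$$W'=U-mW,\qquad U'=(m-a)U+(1-m^2+m')W.$$

Differentiating the first identity of (5) gives

$$-\left[\nu(aU^2+sW^2)\right]'=\nu a^2U^2+2\nu''W^2 .$$

The coefficients of $U^2$, $UW$ and $W^2$ yield (6).

Finally, put $\epsilon=h-z$. The space $\mathcal N$ has a basis of $C^4$ functions with leading Taylor terms $\epsilon^j$ and $\epsilon^3$. Here $j=1$ for a free plate and $j=2$ for a rigid one. Substituting both functions in (8) gives $a\sim(j+2)/\epsilon$ and $am\sim3j/\epsilon^2$. ∎

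**Lemma 4.** *On $[0,h)$,*

$$m>1,\qquad a>2+\gamma,\qquad (2m-1)s\ge\tfrac{12}{13}\gamma^2.\tag{9}$$

*Suppose that $z_1<h$ and $g=\gamma(z_1)>0$, and put $\lambda=2g/(5+3g)$ and $\mu=1+\lambda$. Then*

$$q:=\mu^2-1+a(m-\mu)>0\quad\text{on }[z_1,h).\tag{10}$$

**Proof.** The first two inequalities of (9) hold near $h$. They propagate downwards because $\dot\gamma\le0$ and, by (6),

$$(m-1)^{\cdot}\ge-(m+1)(m-1),\qquad (a-2-\gamma)^{\cdot}\ge-a\,(a-2-\gamma).$$

Let $\Sigma=(2m-1)s\ge0$. From (4) and (6),

$$\dot\Sigma\ge2(2m-1)\gamma^2-(6m^2-2m-2)s\ge(2m-1)\left(2\gamma^2-\tfrac{13}6\Sigma\right).$$

The last step uses the identity $\frac{13}6(2m-1)^2-(6m^2-2m-2)=\frac16(4m-5)^2$. Fix $\xi<h$. Since $\gamma\ge\gamma(\xi)$ on $[\xi,h)$, the function

$$\left(\Sigma(z)-\tfrac{12}{13}\gamma(\xi)^2\right)\exp\left(-\tfrac{13}6\int_\xi^z(2m-1)\right)$$

is nonincreasing in $z$ on that interval. The integral diverges as $z\to h$, so the lower limit of this function is nonnegative. Hence its value at $\xi$ is nonnegative, which completes (9).

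For (10), note that $g=5\lambda/(2-3\lambda)$ and

$$(2-3\lambda)(2+\lambda)(1+2\lambda)=4+4\lambda-11\lambda^2-6\lambda^3\le\tfrac{48}{11}<\tfrac{60}{13}.$$

Therefore

$$\frac{12\,g}{13(1+2\lambda)}\ge\lambda(2+\lambda)=\mu^2-1.\tag{11}$$

We have $q>0$ near $h$, and (6) gives

$$\dot q=s-\gamma a(\mu-m)+a(\mu-m)^2-aq .$$

Suppose that $q$ vanishes in $[z_1,h)$. At its largest zero, $\dot q\le0$ and $a(\mu-m)=\mu^2-1$. In particular $2m-1<1+2\lambda$ there. Since $\gamma\ge g$, (9) and (11) give $s\ge\gamma(\mu^2-1)$. Then $\dot q>0$, a contradiction. ∎

**Lemma 5.** *Let $0\le z_0<z_1<z_2\le h$ be consecutive zeros of a nonzero $W\in\mathcal N$. Then*

$$\int_{z_0}^{z_1}|W|\sinh z\,dz>\int_{z_1}^{z_2}|W|\sinh z\,dz .$$

**Proof.** Zeros in $[0,h)$ are simple by Lemma 3. Multiplying $W$ and $\nu$ by constants, we may suppose that $W'(z_1)=-1$ and $\nu(z_1)=1$. Put $g=\gamma(z_1)$. We have $2e^{-z_1}\sinh z=e^{z-z_1}(1-e^{-2z})$ and $z_0\ge0$. So it suffices to prove $I_1>I_2$, where

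$$I_1=\int_{z_0}^{z_1}\left(1-e^{-2(z-z_0)}\right)e^{z-z_1}W\,dz,\qquad I_2=\int_{z_1}^{z_2}e^{z-z_1}|W|\,dz .$$

*Step 1: a first order system on the lower cell.* Let $t=z_1-z\in[0,\ell]$, where $\ell=z_1-z_0$, so that the dot is $d/dt$. On this interval $\gamma\le g$, $\gamma$ is nonincreasing in $t$, and $\dot\nu=-\gamma\nu$. Define

$$Y=e^{-t}W\ge0,\qquad F=\nu\dot Y,\qquad H=-\tfrac12e^{-t}P,\qquad \Xi=H+\tfrac12\dot H .$$

The equation $\mathcal LW=0$ becomes

$$\dot F=2H-(2+\gamma)F,\qquad \dot H=2(\Xi-H),\qquad \dot\Xi=-\tfrac12\ddot\nu\,Y.\tag{12}$$

By (5), the initial values are $Y=0$, $F=1$, $H=a/2$ and $\Xi=\Xi_0:=a(1+m)/4$, with $a$ and $m$ evaluated at $z_1$. By (9),

$$\Xi_0\ge H(0)\ge1+g/2 .$$

Since $\Xi$ is nonincreasing, (12) gives $H\le\Xi_0$. The function $\bar F=2\Xi_0/(2+\gamma)$ is nondecreasing in $t$, and $\bar F(0)\ge1$. Also $(F-\bar F)^{\cdot}\le-(2+\gamma)(F-\bar F)$. Hence

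$$F\le\frac{2\,\Xi_0}{2+\gamma}.\tag{13}$$

Now set $\tau(t)=\Xi_0^{-1}\int_0^t\gamma F\,dt$. Integration by parts in the last equation of (12) gives

$$\Xi=\Xi_0+\tfrac12\gamma\nu Y-\tfrac12\Xi_0\tau\ \ge\ \Xi_0(1-\tau/2).$$

By Rolle's theorem $F$ has a first zero $t_*\in(0,\ell)$, and $\tau$ is nondecreasing on $[0,t_*]$. If $\tau(t_*)\le2$, then $\Xi\ge0$ on $[0,t_*]$. Then (12) gives $H>0$ and $F(t_*)>0$, which is absurd. Therefore $g>0$, and $\tau(t_2)=2$ for some $t_2<t_*$.

*Step 2: a lower bound for $I_1$.* Put $\Lambda=(2+g)/g$. On $[0,t_2]$, (13) gives

$$0\le\dot\tau\le\frac{2\gamma}{2+\gamma}\le\min\{\gamma,\,2/\Lambda\}.$$

Consequently $1/\nu=\exp\int_0^t\gamma\ge e^\tau$ and $2(\ell-t)\ge\Lambda(2-\tau)$. Moreover, $F\ge\gamma F/g=\Xi_0\dot\tau/g\ge\frac\Lambda2\dot\tau$. Thus $\dot Y\ge\frac\Lambda2e^\tau\dot\tau$, and so $Y\ge\frac\Lambda2(e^\tau-1)$. Using also $1\ge\frac\Lambda2\dot\tau$, we obtain

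$$I_1\ge\frac{\Lambda^2}4\int_0^2(e^\tau-1)\left(1-e^{-\Lambda(2-\tau)}\right)d\tau\ge\frac{\Lambda^2}4\left(e^2-3-\frac{e^2-1}{1+\Lambda}\right).$$

The last step uses $e^\tau-1\le(e^2-1)e^{\tau-2}$. Substituting the value of $\Lambda$ and using $e^2>22/3$,

$$g^2I_1>\left(4+\frac{g^2}{1+g}\right)\frac{26+7g}{24}\ge\frac{13}3+\frac76g+\frac7{24}g^2.\tag{14}$$

*Step 3: an upper bound for $I_2$.* Take $\lambda,\mu,q$ from Lemma 4. On $[z_1,z_2)$ put $w=-W\ge0$ and $V=w'+\mu w$. By (8) and (10),

$$V'=-(a-\mu)V-qw\le-(a-\mu)V,\qquad V(z_1)=1 .$$

By (9), $a-\mu\ge1+g-\lambda$. It follows that

$$\left(e^{z-z_1}w\right)'+\lambda e^{z-z_1}w=e^{z-z_1}V\le e^{-(g-\lambda)(z-z_1)}.$$

Since $w$ vanishes at $z_1$ and $z_2$, integration gives $I_2\le1/(\lambda(g-\lambda))$. With $n=g/\lambda=(5+3g)/2$, this means

$$g^2I_2\le n+1+\frac1{n-1}\le\frac{25}6+\frac32g.\tag{15}$$

The right side of (14) exceeds that of (15) by $\frac16(1-g)^2+\frac18g^2>0$. ∎

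We shall use the following classical facts [8, 10].

> **(GK)** The Dirichlet Green function of $-D^2$ is an oscillation kernel. So is the Green function of $D^2\rho D^2$, for positive $\rho\in C^2$, with each end clamped or hinged. Oscillation kernels are positive in the open square, their compositions are oscillation kernels, and their nonzero eigenvalues are simple.

For $0<\zeta\le h$, define $\varphi_\zeta(z)=\sinh z/\sinh\zeta$ if $z<\zeta$, and $\varphi_\zeta(z)=0$ otherwise.

**Lemma 6.** *For every admissible law,*

$$K(\zeta,\zeta'):=(\varphi_\zeta,\mathcal L^{-1}\varphi_{\zeta'})>0\qquad\text{for all }\zeta,\zeta'\in(0,h].$$

*In case (A), the orientation (4) is understood.*

**Proof.** *Case (A).* Let $W_\xi$ be the element of $\mathcal N$ with $W_\xi(\xi)=0$ and $W_\xi'(\xi)=1$, replaced by zero below $\xi$. Its zeros are simple and do not accumulate at $h$, so they are finite in number. The integrals of $W_\xi\sinh z$ between consecutive zeros alternate in sign, and the first is positive. By Lemma 5 their absolute values strictly decrease. Hence

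$$(\varphi_\zeta,W_\xi)>0\quad\text{if }\xi<\zeta,\qquad (\varphi_\zeta,W_\xi)=0\quad\text{if }\xi\ge\zeta.\tag{16}$$

Let $\varphi\in L^2$ and $\psi=\mathcal L^{-1}\varphi$. Put $U_\psi=\psi'+m\psi$ and $N\psi=aU_\psi-\mathcal M\psi$. By (5) and (7), $b_\xi(W_\xi,\psi)=(\nu aU_\psi)(\xi)$. Integrating by parts in the other order shows that the same quantity equals $(\varphi,W_\xi)+(\nu\mathcal M\psi)(\xi)$. Thus

$$(\varphi,W_\xi)=(\nu N\psi)(\xi).\tag{17}$$

Next, $U_\psi'=(m-a)U_\psi-(s/a)\psi+N\psi$, and (6) gives

$$\nu(\mathcal M\psi)^2+2\nu''\psi^2+\left[\nu(aU_\psi^2+s\psi^2)\right]'=\nu(N\psi)^2.\tag{18}$$

The bracket at $\xi$ equals $b_\xi(W)$, where $W\in\mathcal N$ has the same value and slope as $\psi$ at $\xi$. By (7), $b_\xi(W,\psi-W)=0$, so $0\le b_\xi(W)\le b_\xi(\psi)$. The bracket therefore tends to zero at $h$.

Integrating (18) and using (17), we find

$$(\varphi,\mathcal L^{-1}\varphi)=b_0(\psi)=\int_0^h\frac{(\varphi,W_\xi)^2}{\nu(\xi)}\,d\xi+\nu(0)a(0)\psi'(0)^2 .$$

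The last term vanishes if the plate $z=0$ is rigid. If it is free, then $\mathcal M\psi(0)=0$, and by (17) that term equals $(\varphi,W_0)^2/(\nu(0)a(0))$. Polarizing this formula and using (16) gives $K>0$.

*Case (B).* Write $\mathcal L=\mathcal L^0-\omega$, with $\mathcal L^0=\mathcal M\nu\mathcal M$ and $\omega=-2\nu''\ge0$. The change of variables $r=\tanh z$, $W=v(r)\cosh z$ gives

$$\mathcal L^0W=\cosh^{-3}z\,\left(\nu\cosh^{-4}z\;v_{rr}\right)_{rr},$$

with clamped or hinged ends. By (GK), the Green function of $\mathcal L^0$ is positive.

The operator $(\mathcal L^0)^{-1}\omega$ is compact, self-adjoint and nonnegative for the scalar product defined by $\mathcal L^0$. Its norm is less than one because the form of $\mathcal L$ is positive. Hence

$$\mathcal L^{-1}=\sum_{n\ge0}\left((\mathcal L^0)^{-1}\omega\right)^n(\mathcal L^0)^{-1}.$$

All terms preserve nonnegativity, and the first gives a positive contribution to $K$. ∎

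**Theorem 7.** *Let $\eta$ be admissible, and let each plate be rigid or free. For every $k>0$ the eigenvalue $R_0(k)$ is simple, and its temperature mode can be chosen with $\Theta>0$ in $(0,1)$.*

**Proof.** Define $(JW)(\zeta)=(\varphi_\zeta,W)$. The operator $J$ is injective. The kernel of $J^*J$ is

$$\int_{\max(z,z')}^h\frac{\sinh z\,\sinh z'}{\sinh^2\zeta}\,d\zeta=\frac{\sinh(\min(z,z'))\,\sinh(h-\max(z,z'))}{\sinh h},$$

so $J^*J=\mathcal M^{-1}$. Therefore $\chi=JW$ maps each eigenspace of (3) bijectively onto the corresponding eigenspace of

$$\chi=\varrho\,J\mathcal L^{-1}J^*\chi .$$

The inverse map is $W=\varrho\,\mathcal L^{-1}J^*\chi$.

The operator $J\mathcal L^{-1}J^*$ has the bounded symmetric kernel $K$, which is positive by Lemma 6. By the Perron–Jentzsch theorem, its largest eigenvalue is simple and has a positive eigenfunction $\chi$. The temperature is a positive multiple of

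$$\mathcal M^{-1}W=J^*\chi=\sinh z\int_z^h\frac{\chi(\zeta)}{\sinh\zeta}\,d\zeta>0 .\qquad∎$$

In particular, for admissible laws the $3\times3$ shooting matrix of [16] has rank exactly two at the first positive root of its determinant.

### 3.4 General viscosity laws

We return to the interval $(0,1)$.

**Theorem 8.** *For every positive $C^2$ law, the set of wave numbers at which $R_0(k)$ is not simple has no accumulation point in $(0,\infty)$.*

**Proof.** Consider the eigenvalues $\kappa=Rk^2$ of $\mathcal E_k$ relative to $\mathcal B_k$. Both forms are analytic in $k\in\mathbb R$, and $\mathcal E_k$ is coercive even at $k=0$. By Rellich's theorem [11, Ch. VII], the eigenvalues near a given one form finitely many analytic branches, counted with multiplicity.

On bounded intervals of $k$ we have $|\partial_k\mathcal E_k|\le C\mathcal E_k$ and $|\partial_k\mathcal B_k|\le C\mathcal B_k$. Thus $|\kappa'|\le2C\kappa$ on each branch, and every branch continues analytically down to $k=0$.

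If the set in the statement had an accumulation point, two branches would coincide identically. The problem

$$(\nu W'')''=\kappa\,(-D^2)^{-1}W$$

would then have a multiple eigenvalue. This contradicts (GK). ∎

## 4 Bifurcation of steady solutions

### 4.1 Rolls and hexagons

We use the two planforms

$$f=\cos kx\quad\text{(rolls)},\qquad f=\sum_{j=1}^3\cos\big(\vec k_j\cdot(x,y)\big)\quad\text{(hexagons)},$$

where $|\vec k_j|=k$ and $\vec k_1+\vec k_2+\vec k_3=0$. All fields are taken invariant under the horizontal isometries that preserve $f$. A bar now denotes the horizontal mean, and $\langle\cdot\rangle$ denotes the mean over the layer.

Let $\mathcal V$ be the space of invariant solenoidal $H^1$ fields with $u_z=0$ on both plates and $\vec u=0$ on rigid plates. The symmetry excludes horizontal mean flows, so $2\langle|S(\vec u)|^2\rangle=\langle|\nabla\vec u|^2\rangle$ defines a norm on $\mathcal V$. Let $\mathcal X$ be the space of pairs $X=(\vec u,\theta)$, with $\vec u\in\mathcal V$ and with $\theta\in H^2$ invariant and zero on the plates.

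Define $\mathcal K(R,X)=(\hat u,\hat\theta)\in\mathcal X$ by

$$2\langle\eta(T_b+\theta)S(\hat u):S(\vec v)\rangle=R\langle\theta v_z\rangle-Pr^{-1}\langle(\vec u\cdot\nabla\vec u)\cdot\vec v\rangle\quad\text{for all }\vec v\in\mathcal V,$$

$$-\Delta\hat\theta=u_z-\vec u\cdot\nabla\theta .$$

The invariant steady weak solutions of (1) are the zeros of $\mathcal F=X-\mathcal K(R,X)$. The map $\mathcal K$ is $C^2$. It is compact, because the embeddings $H^1\subset L^4$ and $H^2\subset C^0\cap W^{1,4}$ are compact on a period cell.

With the first neutral mode $(W,\Theta)$ we associate $X_1=(\vec u_1,\theta_1)$, where

$$\vec u_1=(k^{-2}W'\nabla f,\;Wf),\qquad \theta_1=\Theta f .$$

**Theorem 9.** *Suppose that $R_0(k)$ is simple and that $R_0(k')>R_0(k)$ for all $k'\ge\sqrt3\,k$. Then, for each planform, a $C^1$ curve $(R(\varepsilon),X(\varepsilon))$ of steady solutions bifurcates from the conductive one, with*

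$$R(0)=R_0(k),\qquad X(\varepsilon)=\varepsilon X_1+o(\varepsilon).$$

*For hexagons,*

$$R'(0)=\frac{\displaystyle\int_0^1\eta'(1-z)\,\Theta\left[5W'^2+k^{-2}(W''+k^2W)^2\right]dz}{\displaystyle2\int_0^1W\Theta\,dz}.\tag{19}$$

*For every positive $C^2$ law, the hypotheses hold at all $k\ne k_c$ sufficiently close to $k_c$. For admissible laws they also hold at $k_c$.*

**Proof.** Write $R_0=R_0(k)$ and expand an element of the kernel of $\mathcal F_X(R_0,0)$ in horizontal Fourier series. The horizontal mean and the vertical vorticity vanish. Nonzero wave vectors have length $k$ or at least $\sqrt3\,k$, and only those of length $k$ can contribute. The symmetry makes their coefficients equal. So the kernel is spanned by $X_1$.

Introduce the functional

$$\Phi(X)=2\langle\nu S(\vec u):S(\vec u_1)\rangle+R_0\langle\nabla\theta\cdot\nabla\theta_1\rangle,$$

for which $\Phi(X_1)>0$. The equations of $X_1$ and the definition of $\mathcal K$ give

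$$\begin{aligned}\Phi(\mathcal F(R,X))={}&(R_0-R)\langle\theta u_{1z}\rangle+Pr^{-1}\langle(\vec u\cdot\nabla\vec u)\cdot\vec u_1\rangle+R_0\langle(\vec u\cdot\nabla\theta)\theta_1\rangle\\&+2\big\langle[\eta(T_b+\theta)-\eta(T_b)]\,S(\hat u):S(\vec u_1)\big\rangle .\end{aligned}\tag{20}$$

The operator $\mathcal F_X(R_0,0)$ is Fredholm of index zero, so by (20) its range is $\ker\Phi$. Moreover, $\Phi(\mathcal F_{RX}(R_0,0)X_1)=-c_1$, where

$$c_1=\overline{f^2}\int_0^1W\Theta\,dz=\overline{f^2}\,\mathcal B_k(W)>0 .$$

The kernel is thus one-dimensional, the range has codimension one, and the transversality condition holds. The Crandall–Rabinowitz theorem [3, Theorem 1.7] gives the curve.

If $X=\varepsilon X_1+o(\varepsilon)$ and $R\to R_0$, then $\hat u=\varepsilon\vec u_1+o(\varepsilon)$. The two advection terms in (20) vanish at $X=X_1$. Hence

$$\Phi(\mathcal F(R,X))=\varepsilon(R_0-R)(c_1+o(1))+c_2\varepsilon^2+o(\varepsilon^2),\tag{21}$$

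where $c_2=2\langle\eta'(T_b)\theta_1|S(\vec u_1)|^2\rangle$. It follows that $R'(0)=c_2/c_1$.

With $\nabla^2f$ the Hessian of $f$,

$$|S(\vec u_1)|^2=W'^2\left(f^2+k^{-4}|\nabla^2f|^2\right)+\tfrac12k^{-4}(W''+k^2W)^2|\nabla f|^2 .$$

For hexagons, $\vec k_i\cdot\vec k_j=-k^2/2$ when $i\ne j$. This gives

$$\overline{f^2}=\overline{f^3}=\tfrac32,\qquad \overline{f|\nabla f|^2}=\tfrac12k^2\,\overline{f^3},\qquad \overline{f|\nabla^2f|^2}=\tfrac14k^4\,\overline{f^3},$$

and (19) follows.

Finally, $k_c$ is the largest minimizer of $R_0$. By Lemma 1, the inequality in the hypothesis therefore holds for all $k$ near $k_c$. Simplicity follows from Theorems 7 and 8. ∎

### 4.2 Subcritical convection

The Nusselt number of a steady solution is $Nu=1+\langle u_z\theta\rangle=1+\langle|\nabla\theta|^2\rangle$.

**Theorem 10.** *Let $\eta$ be admissible, monotone and not constant on $[0,1]$. Let $0<Pr\le\infty$, and let each plate be rigid or free. Consider hexagons with $k=k_c$, and take $\Theta>0$.*

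*(i) The bifurcation at $R_c$ is transcritical: $R'(0)<0$ if $\eta$ is nonincreasing, and $R'(0)>0$ if $\eta$ is nondecreasing. To leading order, the subcritical cells have warm centres in the first case and cold centres in the second.*

*(ii) There are $\delta,\delta_1>0$ such that, for every $R$ with $|R-R_c|\le\delta_1$, there is a steady solution with hexagonal symmetry and $Nu\ge1+\delta$.*

*In particular, for every $R$ slightly below $R_c$, at least two convective steady solutions coexist with the linearly stable conductive one.*

**Proof.** (i) By Theorem 7, the integrand in the numerator of (19) has the sign of $\eta'$ or vanishes. Suppose the integral is zero. Then $W'=0$ and $W''+k^2W=0$ on an interval where $\eta'(1-z)\ne0$. So $W=0$ there, and (2) gives $\Theta=0$ there, a contradiction. Thus $c_2\ne0$, with the stated sign. The statement on the cells follows because $f$ has its positive maximum at their centres.

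(ii) We use the Leray–Schauder degree [5]. First we obtain a priori bounds. For a steady solution, testing the heat equation with $(T-1)_+$ and $(-T)_+$ gives $0\le T\le1$, so $|\theta|\le1$. Testing the momentum equation with $\vec u$ gives $\|\vec u\|_{H^1}\le CR$. By the Gagliardo–Nirenberg inequality,

$$\|\theta\|_{H^2}\le CR\left(1+\|\nabla\theta\|_{L^4}\right)\le C'R\left(1+\|\theta\|_{H^2}^{1/2}\right).$$

Hence all solutions with $0\le R\le R_c+1$ lie inside a fixed ball of $\mathcal X$. At $R=0$ the only solution is $X=0$, and $\mathcal K_X(0,0)$ is nilpotent. The degree of $\mathcal F(R,\cdot)$ on that ball is therefore $1$ for all these $R$.

Next we compute the degree near $X=0$ at $R=R_c$. Consider small solutions of

$$\mathcal F(R_c,X)=\beta X_1,\qquad \beta c_2\le0 .$$

Write $X=\varepsilon X_1+X^\perp$ with $\Phi(X^\perp)=0$. The operator $\mathcal F_X(R_c,0)$ is an automorphism of $\ker\Phi$. Projecting the equation on $\ker\Phi$ along $X_1$ thus gives $X^\perp=O(\varepsilon^2)$. Then (21) gives

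$$\beta\,\Phi(X_1)=c_2\varepsilon^2+o(\varepsilon^2).$$

On a sufficiently small closed ball $B$ centred at $0$, this forces $X=0$ and $\beta=0$. By homotopy in $\beta$, the degree of $\mathcal F(R_c,\cdot)$ on $B$ is zero. It remains zero for $|R-R_c|\le\delta_1$, if $\delta_1$ is small.

By additivity of the degree, there is a solution outside $B$ for each such $R$. The solutions outside the interior of $B$ with $|R-R_c|\le\delta_1$ form a compact set. None of them has $\theta=0$, since this would imply $\vec u=0$. So $Nu-1$ has a positive minimum $\delta$ on this set.

The small subcritical solutions from (i) satisfy $Nu\to1$ as $R\to R_c$. They are therefore different from those of (ii). ∎

**Corollary 11.** *For the exponential law $\eta(T)=e^{-cT}$, steady convection exists below the critical Rayleigh number if and only if $c\ne0$.*

**Proof.** For $c\ne0$ apply Theorem 10. For $c=0$ the energy and linear thresholds coincide [9], which excludes periodic steady convection for $R<R_c$. ∎

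## 5 Conclusions

For monotone log-convex laws and for concave laws, the first neutral mode is simple and has positive temperature, at every wave number and every viscosity contrast. In the log-convex case, the proof replaces positivity of the Stokes Green function by positivity of the integrated kernel $K$.

When such a law is monotone and not constant, formula (19) has a definite sign. The subcritical hexagons predicted in [2, 14] for weak viscosity variations therefore exist for arbitrarily strong ones, and they are accompanied by steady solutions of finite amplitude. For general positive laws, the exchange of stability of [16] holds without convexity, and it leads to branches of solutions of the nonlinear equations.

We have not determined whether convexity alone implies simplicity at every wave number. The uniqueness of the critical wave number and the stability of the finite-amplitude solutions are also left open.
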